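# Outlier Robust and Sparse Linear Regression with Unknown Covariance: Sharp Trade-offs between Error and Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse linear regression with subGaussian covariates and heavy-tailed noise when an adversary replaces a fraction $\epsilon$ of the observations. For Gaussian covariates, we attain the error $\epsilon\sqrt{\log(1/\epsilon)}$ in polynomial time without knowing the covariance. With known covariance, we weaken the usual requirement that the sample size be quadratic in the sparsity. Both results are cases of one error bound, which does not involve the largest eigenvalue of the covariance. For well-conditioned designs with polynomially related parameters and sparsity polynomially below the square root of the dimension, we prove lower bounds against low-degree tests that match this bound up to constant factors.

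## 1 Introduction

The subject of this paper is the estimation of a vector $\beta^*\in\mathbb R^d$ with at most $s$ nonzero entries in the model
$$y_i^0=\langle x_i,\beta^*\rangle+\xi_i,\qquad i=1,\dots,n, \tag{1.1}$$
where the pairs $(x_i,\xi_i)$ are i.i.d. copies of $(x,\xi)$. We take $s\ge1$, $d/s\ge3$, and a confidence parameter $0<\delta\le1/4$. On clean data, lasso-type estimators have error of order $\sqrt{s\log(d/s)/n}+\sqrt{\log(1/\delta)/n}$. Here the data are subject to strong contamination.

**Assumption 1.1.** After seeing the whole sample, an adversary chooses a set $\mathcal O$ of $o\le n/2$ indices. We observe $(X_i,y_i)_{i=1}^n$. These pairs are arbitrary for $i\in\mathcal O$ and equal $(x_i,y_i^0)$ for $i$ in the complement $\mathcal I$. We write $\epsilon=o/n$.

Tractable estimators for Gaussian covariates with identity covariance were given in [2, 19]. Sasai and Fujisawa [26] treated subGaussian covariates and heavy-tailed noise under the condition $n\ge s^2\log(d/s)$. For large $n$, their error is of order $\epsilon\sqrt{\log(1/\epsilon)}$ if the covariance is known and $\sqrt\epsilon$ if it is not. They left two questions open. Is the quadratic dependence on $s$ needed? Can the first error be reached without the covariance, and at what cost? Liu and Novikov [18] later improved $\sqrt\epsilon$ to $\epsilon^{1-1/t}$, for fixed even $t$, using at least $s^t$ observations.

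We answer both questions, with necessity understood in the sense of low-degree tests. Section 2 states the results in rough form and compares them with earlier work. Section 3 gives the estimator and its error bound, and Section 4 gives the lower bound. The key propositions are stated in Section 5 and proved in Section 6. The Appendix derives the two main theorems from them.

## 2 Our results and relationship to previous studies

### 2.1 Our results

Let $\Sigma=\mathbb Exx^\top$ and $\|v\|_\Sigma=\|\Sigma^{1/2}v\|_2$. Let $\|Z\|_{\psi_2}=\inf\{u>0:\mathbb E\exp(Z^2/u^2)\le2\}$.

**Assumption 2.1.**

1. The vector $x$ is centered and $L$-subGaussian, that is, $\|\langle x,v\rangle\|_{\psi_2}\le L\|v\|_\Sigma$ for all $v$. Moreover $\max_j\Sigma_{jj}\le\rho^2$.
2. The restricted eigenvalue condition holds with $c_{\rm RE}>1$ and $\mathfrak r>0$. That is, $\|v\|_\Sigma\ge\mathfrak r\|v\|_2$ whenever $\|v_{J^c}\|_1\le c_{\rm RE}\|v_J\|_1$ for some $J$ with $|J|\le s$.
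3. The noise $\xi$ is independent of $x$, and $\mathbb P(|\xi|\le\sigma)\ge1/2$ for some $\sigma>0$.

These are the assumptions of [26], with a weaker condition on the noise. Define
$$\bar s=\frac{(1+c_{\rm RE})^2\rho^2}{\mathfrak r^2}\,s,\qquad r_\delta=\sqrt{\frac{\log(1/\delta)}n},\qquad r_o=\epsilon\sqrt{\log\frac1\epsilon},\qquad R_{\rm lasso}=\sqrt{\frac{\bar s\log(d/s)}n}+r_\delta,$$
with $r_o=0$ if $o=0$. Since $\mathfrak r\le\rho$, we have $\bar s\ge s$. As in [26], tuning parameters may depend on the scalars introduced so far. Theorem 3.1 is the precise form of our first result.

**Theorem 2.1.** *Under Assumptions 1.1 and 2.1, in each case below there is a polynomial-time estimator such that, with probability at least $1-5\delta$,*
$$\|\hat\beta-\beta^*\|_\Sigma\le C\sigma\,(R_{\rm lasso}+R_{\rm outlier}),$$
*provided that $R_{\rm lasso}+R_{\rm outlier}$ is below a small constant.*

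*(i) If $\Sigma$ is known,*
$$R_{\rm outlier}=r_o+\epsilon^{1/2}\Big(\frac{\bar s^2\log d}n\Big)^{1/4}.$$

*(ii) If $\Sigma$ is unknown, $x$ is Gaussian and $n\ge(\log d)^3$,*
$$R_{\rm outlier}=r_o+\epsilon^{3/4}\Big(\frac{\bar s^4\log d}n\Big)^{1/8}.$$

*(iii) If $\Sigma$ is unknown, $t\ge4$ is a fixed even integer and $n\ge(\log d)^{t-1}$,*
$$R_{\rm outlier}=\epsilon^{1-1/t}\Big(1+\frac{\bar s^t\log d}n\Big)^{1/(2t)}.$$

*The constants depend only on $L$, $c_{\rm RE}$ and $t$.*

Our second result says that every term is needed. Its precise form is Theorem 4.1. Put
$$E_t(\eta)=\epsilon^{1-1/t}\Big(\eta+s^{t/2}\sqrt{\tfrac{\log d}{n}}\Big)^{1/t},$$
and define $R^*$ by the following table, where $K\ge4$ is a fixed even integer.

| Covariates | $R^*$ |
|---|---|
| Gaussian or subGaussian, $\Sigma=I$ | $r_o+E_2(0)$ |
| Gaussian, $\Sigma$ unknown, $I/2\preceq\Sigma\preceq I$ | $r_o+\min\{E_2(1),E_4(0)\}$ |
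| subGaussian, $\Sigma$ unknown, $I/2\preceq\Sigma\preceq I$ | $r_o+\min\{E_2(1),E_4(1),\dots,E_K(1)\}$ |

**Theorem 2.2.** *Let $\sigma=1$, $s^{2+1/K}\le d\le s^K$ and $n\le s^K$, and suppose that $R_{\rm lasso}+R^*$ is small. In each row, the error $C(R_{\rm lasso}+R^*)$ is attained in polynomial time.*

*Conversely, one of the following holds.*

- *$R^*\le C\sqrt{s\log(d/s)/n}$. The right side is the minimax rate without outliers [25].*
- *For every $1\le\ell\le s^{1/3}$, tests of degree $\ell\log d$ have vanishing advantage, as $s\to\infty$, in distinguishing $\beta^*=0$ from $\|\beta^*\|_2\ge cR^*/\sqrt\ell$. This holds even for Gaussian noise.*

Thus the bounds match up to constants at logarithmic degree, and up to logarithms at polylogarithmic degree.

### 2.2 Relationship to previous studies

#### 2.2.1 Case where $\Sigma$ is known

For $n\ge s^2\log(d/s)$, the outlier term in the main theorem of [26] is, apart from its dependence on $\delta$,
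$$\frac{\kappa_{\rm u}}{\kappa_{\rm l}}\Big\{r_o+\epsilon^{1/2}\Big(\frac{s^2\log(d/s)}n\Big)^{1/4}\Big\}.$$
Here $\kappa_{\rm u}^2$ is the largest $2s^2$-sparse eigenvalue of $\Sigma$ and $\kappa_{\rm l}^2$ is the smallest $s$-sparse eigenvalue. Theorem 2.1(i) improves this in two ways.

First, it needs only a small $\epsilon$ and
$$n\gtrsim\bar s\log(d/s)+\log(1/\delta)+\epsilon^2\bar s^2\log d .$$
Theorem 4.1(b) shows that the last term is needed at every signal-to-noise ratio.

Second, $\kappa_{\rm u}/\kappa_{\rm l}$ disappears from the term $r_o$. In the other term it is replaced by the lasso factor $\rho/\mathfrak r$. For example, if $\Sigma=(I+\mathbf 1\mathbf 1^\top)/2$ and $d\ge2s^2$, then $\kappa_{\rm u}/\kappa_{\rm l}\ge s$, whereas we may take $\rho/\mathfrak r=\sqrt2$. The appearance of $\log d$ in place of $\log(d/s)$ costs nothing; see Remark 3.1.

Brennan and Bresler [5] obtained the barrier $E_2(0)$, up to logarithms, from a variant of the planted clique conjecture. For Gaussian covariates, the error $O(\epsilon)$ is possible in exponential time [14]. Under the weaker Huber contamination it is possible in polynomial time when $\Sigma=I$ [10].

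#### 2.2.2 Case where $\Sigma$ is unknown

The closest work is that of Liu and Novikov [18]. For subGaussian covariates with bounded condition number, and using [6], they obtain the error $\epsilon^{3/4}$ when $n\gtrsim s^4\,\mathrm{polylog}\,d+\epsilon^{-3/2}s\log d$. More generally they obtain $\epsilon^{1-1/t}$ when $n\gtrsim\epsilon^{1-t}s^t\log d$. They also treat heavy-tailed covariates, which we do not.

Theorem 2.1 goes further in three respects.

- For Gaussian covariates it reaches $\epsilon\sqrt{\log(1/\epsilon)}$, the same error as with known $\Sigma$. It suffices that $n\gtrsim\epsilon^{-2}(\bar s^4\log d+\log(1/\delta))+(\log d)^3$.
- It is informative below $n=s^t$. For instance, the outlier term is $o(\sqrt\epsilon)$ as soon as $\epsilon\to0$ and $n\gg\epsilon^2\bar s^4\log d$.
- The matrix $\Sigma$ may be singular, and its largest eigenvalue does not enter.

Earlier polynomial-time errors nearly linear in $\epsilon$ required a sparse $\Sigma$ [19] or $n\gtrsim d^2$ [13]. For sparse *mean* estimation, such an error was obtained in [9] from about $s^4/\epsilon^2$ observations. A dense analogue of the exponent $1/8$ appears in [7], and [1] studies the effect of ill-conditioning on dense regression.

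The statistical query lower bounds of [18] give the thresholds $s^2$ and $s^4$ when $\epsilon\ge1/\mathrm{polylog}\,d$. Theorem 2.2 gives the joint dependence on $n$, $s$ and $\epsilon$. Its last row shows that, for general subGaussian covariates and $n\le s^K$, low-degree methods cannot go below order $\epsilon^{1-1/K}$. So the second question of [26] has a positive answer for Gaussian covariates and, in this sense, a negative answer for subGaussian ones.

#### 2.2.3 Remaining problems

Our lower bounds are theorems about low-degree polynomials. They are only evidence about other algorithms, since the low-degree conjecture is false in full generality [22]. We do not prove that the rates are optimal when $s>\sqrt d$, or that the dependence on $\rho/\mathfrak r$ is optimal.

## 3 Method and result

Fix an even integer $t=2m$. Define
$$V=\{v:\|v\|_\Sigma\le1,\ \rho\|v\|_1\le\sqrt{\bar s}\},\qquad r_{d,t}=\sqrt{\frac{\log d}n}+\frac{(\log d)^{t/2}}n,\qquad a_t=\bar s^{\,t/2}r_{d,t}.$$

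### 3.1 Information on the moments of the covariates

The estimator uses an upper bound $p(v)$ on the $t$-th moment of $\langle x,v\rangle$. Its error depends on how tight that bound is.

**Assumption 3.1.** One of the following holds.

- $t=2$, and a matrix $\Sigma_0\succeq\Sigma$ is given. We put $\mu=1$ and $p(v)=v^\top\Sigma_0v$.
- $t\ge4$, and a number $\mu$ is given such that, for $p(v)=\mu\|v\|_\Sigma^t$, the polynomial $p(v)-\mathbb E\langle x,v\rangle^t$ is a sum of squares.

In both cases, $\eta$ is a number with $p(v)-\mathbb E\langle x,v\rangle^t\le\eta$ for all $v\in V$.

There are three basic examples.

(i) If $\Sigma$ is known, take $t=2$, $\Sigma_0=\Sigma$ and $\eta=0$.

(ii) If $x$ is Gaussian, take $t=4$, $\mu=3$ and $\eta=0$. More generally, $\eta=0$ is allowed whenever all projections of $x$ have the same known kurtosis $\mu$.

(iii) For every $L$-subGaussian $x$ and every even $t\ge4$, take $\mu=\eta=(C_0L\sqrt t)^t$. Indeed, [6, Theorem 1.6], applied after whitening, states that $(C_0L\sqrt t)^t\|v\|_\Sigma^t-\mathbb E\langle x,v\rangle^t$ is a sum of squares, where $C_0$ is a numerical constant.

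### 3.2 Method

The estimator first computes weights from the covariates and then runs a weighted, penalized Huber regression.

#### 3.2.1 ITERATED-WEIGHT

Let $\mathcal T_t$ be the cone of symmetric tensors of order $t$ on $\mathbb R^d$ that are positive semidefinite when viewed as $d^m\times d^m$ matrices. It contains every $v^{\otimes t}$. Let $\|T\|_1$ be the sum of the absolute values of the entries of $T$. For $u>0$, let
$$\mathcal W(u)=\Big\{w\in[0,1]^n:\sum_i(1-w_i)\le un\Big\}.$$

> **Algorithm 1 (ITERATED-WEIGHT).** *Input:* $X_1,\dots,X_n$ and tuning parameters $\alpha,\bar\mu$.
>
> If $t=2$, set $S_0=\Sigma_0$ and $N=1$. If $t\ge4$, set $S_0=d\rho^2I$ and $N=1+\lceil t\log_2(nd)\rceil$.
>
> For $k=1,\dots,N$, let $w^{(k)}$ solve
> $$\min_{w\in\mathcal W(2\alpha)}\ \max_{T\in\mathcal T_t,\ \|T\|_1\le1}\Big\langle T,\ \frac1n\sum_iw_iX_i^{\otimes t}-\bar\mu\,S_{k-1}^{\otimes m}\Big\rangle, \tag{3.1}$$
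> and set $S_k=\frac1n\sum_iw_i^{(k)}X_iX_i^\top$.
>
> *Output:* $\hat w=w^{(N)}$.

Dualizing the inner maximum turns (3.1) into a semidefinite program of size polynomial in $n$ and $d^t$. As usual, we treat convex programs as solved exactly.

#### 3.2.2 WEIGHTED-PENALIZED-HUBER-REGRESSION

Let $H(u)=u^2/2$ for $|u|\le2\sigma$ and $H(u)=2\sigma|u|-2\sigma^2$ otherwise. The estimator is any
$$\hat\beta\in\operatorname*{argmin}_{\beta\in\mathbb R^d}\ \frac1n\sum_i\hat w_iH(y_i-\langle X_i,\beta\rangle)+\lambda\|\beta\|_1. \tag{3.2}$$

#### 3.2.3 An intuitive meaning of Algorithm 1

Take Gaussian covariates, $t=4$, and a direction of unit variance. If the outliers add $\Delta$ to the second moment in this direction, they add at least $\Delta^2/\epsilon$ to the fourth moment.

We require the weighted fourth moment to be at most three times the squared weighted second moment, up to a sampling error $\Xi$. This permits an increase of only $6\Delta+3\Delta^2+\Xi$. Hence $\Delta\lesssim\epsilon+\sqrt{\epsilon\Xi}$, although the true variance is never used.

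This requirement is not convex in $w$. Algorithm 1 therefore freezes the second moment at its previous value. We show that each round halves the contribution of the outliers, up to an additive term of order $\Xi$.

#### 3.2.4 Approaches of the previous studies

Weighting the covariates before a Huber regression is the approach of [24, 26]. Higher-order relaxations with sparsity constraints were used in [9, 18]. Comparing a high moment with a power of the second moment goes back to [8, 15], and [9] uses the Gaussian fourth moment in a sparse problem. Our trimming and minimax arguments follow [11, 20]. Lemma 6.1 uses the idea of [6] of applying Talagrand's comparison theorem to a pseudo-moment. What we add is the iteration (3.1) and its analysis in terms of $\|\cdot\|_\Sigma$ and $\|\cdot\|_1$ alone.

### 3.3 Result

Define
$$R=R_{\rm lasso}+r_o+\epsilon^{1-1/t}(\eta+a_t)^{1/t}.$$

**Theorem 3.1.** *Suppose that Assumptions 1.1, 2.1 and 3.1 hold. There are positive constants $A_0,A_1,A_2,C,c$, depending only on $t,L,\mu,c_{\rm RE}$, with the following property. Set*
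$$\alpha=\epsilon+A_0r_\delta^2,\qquad\zeta_t=\alpha\log^{t/2}(1/\alpha)+r_\delta,\qquad\bar\mu=\mu+A_1\zeta_t,\qquad\lambda=A_2\sigma\rho R/\sqrt{\bar s}.$$
*If $R\le c$, then with probability at least $1-5\delta$,*
$$\|\hat\beta-\beta^*\|_\Sigma\le C\sigma R,\qquad\|\hat\beta-\beta^*\|_1\le C\sigma\sqrt s\,R/\mathfrak r .$$
*If $t=2$ and $d\le n$, the same holds with $a_2$ replaced by $\sqrt{d/n}$, provided that $\sqrt{d/n}$ is added to $\zeta_2$.*

**Remark 3.1.** If $n\ge(\log d)^{t-1}$, then $r_{d,t}\le2\sqrt{(\log d)/n}$. For $t=2$ this condition follows from $R_{\rm lasso}\le1$. The three examples of Section 3.1 therefore give Theorem 2.1.

In the range $n\ge s^2\log(d/s)$ of [26], one may replace $\log d$ by $\log(d/s)$ in Theorem 2.1(i). If $d\ge s^2$, this holds because $\log d\le2\log(d/s)$. If $d<s^2$, it follows from the last sentence of Theorem 3.1.

## 4 Lower bound for low-degree tests

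For $0\le\eta\le1/2$, let $\mathcal G_\eta$ be the class of centered Gaussian laws with $(1-\eta)I\preceq\Sigma\preceq I$. Let $\mathcal S_\eta$ be the class of centered $L_0$-subGaussian laws with the same restriction on $\Sigma$, where $L_0$ is a sufficiently large numerical constant. For both classes put $\eta_2=\eta$. For even $t\ge4$, put $\eta_t=0$ for $\mathcal G_\eta$ and $\eta_t=1$ for $\mathcal S_\eta$.

Let $v$ be uniformly distributed on the vectors with $s$ entries equal to $1/\sqrt s$ and all other entries zero.

**Definition 4.1.** A *testing problem with separation $\tau$* for a class consists of laws $Q$ and $(P_v)$ on $\mathbb R^d\times\mathbb R$. Each of them must be within total variation distance $\epsilon/2$ of a model (1.1) whose covariate law is in the class and whose noise is independent, centered Gaussian, with variance at most $2$. That model must have $\beta^*=0$ for $Q$ and $\beta^*=\tau v$ for $P_v$.

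Such noise satisfies Assumption 2.1 with $\sigma=1$. By coupling and the Chernoff bound, the adversary can produce an i.i.d. sample from $Q$ or $P_v$, except with probability $e^{-o/6}$. An estimator with $\ell_2$ error below $\tau/2$ would therefore distinguish the two hypotheses.

Following the low-degree method [17], define
$$\mathrm{Adv}_D=\sup_f\frac{\mathbb E_v\mathbb E_{P_v^{\otimes n}}f-\mathbb E_{Q^{\otimes n}}f}{\sqrt{\mathrm{Var}_{Q^{\otimes n}}f}}.$$
The supremum is over nonconstant $f$ that are polynomials of degree at most $D$ in $X_1,\dots,X_n$. Their coefficients may be any square-integrable functions of $y_1,\dots,y_n$.

**Theorem 4.1.** *For every even $K\ge4$ there is $c>0$ with the following property. Suppose that*
$$\Lambda:=\log(d/s^2)\ge1,\qquad\ell\ge1,\qquad n\le(s/\ell)^K,\qquad\sqrt{\Lambda/n}\le\epsilon\le c,$$
*and put $a_t^*=(s/\ell)^{t/2}\sqrt{\Lambda/n}$.*

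*(a) Each of the classes $\mathcal G_\eta$ and $\mathcal S_\eta$ has a testing problem with separation*
$$\tau\ge c\min\Big\{1,\ r_o+\min_{t\in\{2,4,\dots,K\}}\epsilon^{1-1/t}(\eta_t+a_t^*)^{1/t}\Big\}$$
*for which*
$$\mathrm{Adv}_{\ell\Lambda}^2\le3(s^2/d)^{1/3}. \tag{4.1}$$

*(b) Suppose also that $n\le c\,\epsilon^2(s/\ell)^2\Lambda$. Then for every $\theta\in(0,1)$, the class $\mathcal G_0$ has a testing problem satisfying (4.1) in which the alternative has $\beta^*=\theta v$ and noise variance $1-\theta^2$.*

**Remark 4.1.** We deduce Theorem 2.2. Its upper bounds follow from Theorem 3.1 with the best $t$, using $\Sigma_0=I$ when $t=2$. Here $r_{d,t}\le C\sqrt{(\log d)/n}$, because $n\ge s\ge d^{1/K}$.

For the converse, put $u=\sqrt{(\log d)/n}$. Then $E_t(0)=\epsilon\sqrt s\,(u/\epsilon)^{1/t}$, and $E_K(1)\le2E_K(0)$ because $n\le s^K$.

If $\epsilon<u$, then $E_t(0)\le\sqrt s\,u$ and $r_o\le Cu\sqrt{\log n}\le C\sqrt s\,u$. This gives the first alternative.

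If $\epsilon\ge u$, then $E_t(0)$ is nondecreasing in $t$. So, up to a constant, the larger values of $t$ omitted from a row of the table do not lower its minimum. We also have $(\log d)/(2K+1)\le\Lambda\le\log d$. For large $s$, Theorem 4.1(a), with $2K$ in place of $K$ and $(2K+1)\ell$ in place of $\ell$, gives the second alternative.

## 5 Key techniques

### 5.1 Key propositions for Theorem 3.1

In Propositions 5.1–5.3, the assumptions of Theorem 3.1 are in force. The constants $C,c$ depend only on $t,L,\mu,c_{\rm RE}$ and may change from line to line. We choose $A_0$, $A_1$ and $A_2$ in this order, and then the upper bound on $R$. In particular, we may assume that $\alpha$ is small, that $A_1\zeta_t\le1$, and that $\bar s\le n$.

Write $\mathbb E_n$ for the average over the $n$ *clean* observations. For $T\in\mathcal T_t$, put
$$f_T(x)=\langle T,x^{\otimes t}\rangle,\qquad\Phi_t(T)=\zeta_t\langle T,\Sigma^{\otimes m}\rangle+\rho^tr_{d,t}\|T\|_1.$$
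The first proposition controls trimmed moments uniformly over the cone.

**Proposition 5.1.** *With probability at least $1-\delta$, every $T\in\mathcal T_t$ satisfies*
$$\min_{w\in\mathcal W(\alpha)}\frac1n\sum_iw_if_T(x_i)\le\mathbb Ef_T+C\Phi_t(T), \tag{5.1}$$
$$\min_{w\in\mathcal W(3\alpha)}\frac1n\sum_iw_if_T(x_i)\ge\mathbb Ef_T-C\Phi_t(T). \tag{5.2}$$
*The same statement holds, for the same $\alpha$, with $2$ in place of $t$.*

The second bounds the contribution of the outliers that survive Algorithm 1.

**Proposition 5.2.** *Let $\Xi=\eta+a_t+\zeta_t+R_{\rm lasso}$. With probability at least $1-3\delta$,*
$$\sup_{v\in V}\frac1n\sum_{i\in\mathcal O}\hat w_i\langle X_i,v\rangle^t\le C\,\Xi .$$

The third handles the clean observations in the regression step.

**Proposition 5.3.** *Let $\varphi(\xi,u)$ be $2$-Lipschitz in $u$, with $\varphi(\xi,0)=0$, and fix $r>0$. With probability at least $1-\delta$,*
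$$\sup_{v\in rV}\big|(\mathbb E_n-\mathbb E)\,\varphi(\xi,\langle x,v\rangle)\big|\le CrR_{\rm lasso}.$$

### 5.2 Key proposition for Theorem 4.1

Let $(z,y)$ be a pair of real random variables, and let $g\sim N(0,I_d)$ be independent of it. Let $P_v$ be the law of $(zv+(I-vv^\top)g,\ y)$ and let $Q$ be the law of $(g,y)$. Let $h_j$ be the orthonormal Hermite polynomials, and put
$$b_j=\mathbb E\big(\mathbb E[h_j(z)\mid y]\big)^2.$$

**Proposition 5.4.** *Let $\Lambda=\log(d/s^2)\ge1$ and $\ell\ge1$. Suppose that $b_j=0$ for $1\le j<t$ and $b_j\le A\Theta^j$ for $j\ge t$. If $\Theta\ell/s\le1/2$ and $nA(\Theta\ell/s)^t\le\Lambda/8$, then (4.1) holds.*

Matching moments in a hidden direction by polynomial corrections is due to [12]. It was applied conditionally on $y$ in [13, 18] and to sparse subGaussian problems in [9]. The Hermite expansion in our proof is of the kind used in [21]. Our constructions track the dependence of every $b_j$ on $\epsilon$, which is what makes Theorem 4.1 sharp.

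## 6 Proofs of Propositions 5.1–5.4

### 6.1 Preparation

For a bounded set $U\subset\mathbb R^d$ containing $0$, put
$$\omega(U)=\mathbb E\sup_{u\in U}\langle\Sigma^{1/2}g,u\rangle,\qquad\mathrm{rad}(U)=\sup_{u\in U}\|u\|_\Sigma,$$
where $g\sim N(0,I_d)$. We use the following known results, in which $z>0$ is arbitrary.

**(F1)** [27, Theorems 8.5.5 and 8.6.1]. Let $(Z_u)_{u\in U}$ be a centered process with $Z_0=0$ and $\|Z_u-Z_{u'}\|_{\psi_2}\le A\|u-u'\|_\Sigma$. With probability at least $1-2e^{-z^2}$,
$$\sup_{u\in U}|Z_u|\le CA\big(\omega(U)+z\,\mathrm{rad}(U)\big).$$

**(F2)** [27, Section 9.1]. With probability at least $1-2e^{-z^2}$,
$$\sup_{u\in U}\big|(\mathbb E_n\langle x,u\rangle^2)^{1/2}-\|u\|_\Sigma\big|\le CL^2\big(\omega(U)+z\,\mathrm{rad}(U)\big)/\sqrt n .$$

**(F3)** [3, Proposition 1]. Take the convex hull of $k\ge2$ points of the Euclidean unit ball and intersect it with the centered ball of radius $r\le1$. The resulting set has Gaussian width at most $4\sqrt{\max\{1,\log(4ekr^2)\}}$. Applying this to the signed columns of $\Sigma^{1/2}/\rho$ with $r=\bar s^{-1/2}$ gives
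$$\omega(V)\le C\sqrt{\bar s\log(d/s)}.$$

**(F4)** [23]. Let $Z=\sup_f|(\mathbb E_n-\mathbb E)f|$, where $f$ ranges over a separable class with $0\le f\le\theta$ and $\mathbb Ef^2\le\nu^2$. With probability at least $1-e^{-z}$,
$$Z\le C\big(\mathbb EZ+\nu\sqrt{z/n}+\theta z/n\big).$$

**(F5)** [16, Theorem 3.1]. Let $Z_i$ be i.i.d. and centered, with $\mathbb E\exp(|Z_i/A|^{1/m})\le2$ and $m\ge1$. With probability at least $1-2e^{-z}$,
$$\Big|\sum_{i\le n}Z_i\Big|\le C_mA\big(\sqrt{nz}+z^m\big).$$

For $T\in\mathcal T_t$ and a homogeneous polynomial $P(v)=\langle F,v^{\otimes t}\rangle$, write $T[P]=\langle T,F\rangle$. This does not depend on the choice of $F$, because $T$ is symmetric. By the definition of $\mathcal T_t$, we have $T[P]\ge0$ whenever $P$ is a sum of squares.

**Lemma 6.1.** *For $T\in\mathcal T_t$, we have $f_T\ge0$ and $\|f_T(x)^{1/t}\|_{\psi_2}\le C\langle T,\Sigma^{\otimes m}\rangle^{1/t}$.*

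*Proof.* We have $f_T(x)=T[\langle x,v\rangle^t]\ge0$. The second derivative of $f_T$ in a direction $u$ is
$$t(t-1)\,T[\langle x,v\rangle^{t-2}\langle u,v\rangle^2]\ge0 .$$
So $f_T$ is convex, even and homogeneous, and $f_T^{1/t}$ is the gauge of the symmetric convex set $\{f_T\le1\}$. Hence $f_T(x)^{1/t}=\sup_{u\in U}\langle u,x\rangle$, where $U$ is the polar set, which is compact and symmetric. By Jensen's inequality,
$$\omega(U)^t\le\mathbb Ef_T(\Sigma^{1/2}g)=(t-1)!!\,\langle T,\Sigma^{\otimes m}\rangle .$$
By symmetry of $U$, we have $\mathrm{rad}(U)\le\sqrt{\pi/2}\,\omega(U)$. Now apply (F1) to $Z_u=\langle u,x\rangle$. ∎

### 6.2 Proof of Proposition 5.1

By homogeneity it suffices to consider $\mathcal K=\{T\in\mathcal T_t:\Phi_t(T)\le1\}$. Put $\theta=A_0/\alpha$. In this proof, $C$ and $c$ do not depend on $A_0$.

For $T\in\mathcal K$, Lemma 6.1 gives
$$\mathbb P(f_T>u)\le2\exp\big(-c(\zeta_tu)^{1/m}\big),\qquad(\mathbb Ef_T^2)^{1/2}\le C/\zeta_t .$$
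Since $\zeta_t\theta\ge A_0\log^m(1/\alpha)$, we have $\mathbb P(f_T>\theta)\le2\alpha^2$ when $A_0$ is large. By the Cauchy–Schwarz inequality,
$$\mathbb E(f_T-\theta)_+\le C\alpha/\zeta_t\le C. \tag{6.1}$$

Let $e_1,\dots,e_n$ be independent random signs. By the AM–GM inequality and convexity, each entry $Z$ of $x^{\otimes t}$ satisfies $\mathbb E\exp(|Z|^{1/m}/(L\rho)^2)\le2$. So (F5) and a union bound over the $d^t$ entries give
$$\mathbb E\sup_{T\in\mathcal K}\Big|\frac1n\sum_ie_if_T(x_i)\Big|\le\frac1{\rho^tr_{d,t}}\,\mathbb E\Big\|\frac1n\sum_ie_ix_i^{\otimes t}\Big\|_\infty\le C. \tag{6.2}$$

For $u>0$, the map $a\mapsto a\wedge u$ is $1$-Lipschitz and vanishes at $0$. Symmetrization and contraction [4, Chapter 11] therefore give $\mathbb E\sup_{\mathcal K}|(\mathbb E_n-\mathbb E)(f_T\wedge u)|\le C$. By (F4), with probability at least $1-\delta$, both $u=\theta$ and $u=2\theta$ satisfy
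$$\sup_{T\in\mathcal K}|(\mathbb E_n-\mathbb E)(f_T\wedge u)|\le C\big(1+r_\delta/\zeta_t+\theta r_\delta^2\big)\le C. \tag{6.3}$$
The last step uses $r_\delta\le\zeta_t$ and $\theta r_\delta^2\le1$.

On this event, (6.1) and (6.3) show that
$$\theta\,\mathbb E_n1\{f_T>2\theta\}\le\mathbb E_n(f_T\wedge2\theta)-\mathbb E_n(f_T\wedge\theta)\le C.$$
If $A_0\ge C$, the weights $w_i=1\{f_T(x_i)\le2\theta\}$ therefore lie in $\mathcal W(\alpha)$. They satisfy
$$\frac1n\sum_iw_if_T(x_i)\le\mathbb E_n(f_T\wedge2\theta)\le\mathbb Ef_T+C,$$
which proves (5.1). For any $w\in\mathcal W(3\alpha)$,
$$\frac1n\sum_iw_if_T(x_i)\ge\mathbb E_n(f_T\wedge\theta)-3\alpha\theta\ge\mathbb Ef_T-C-3A_0,$$
which proves (5.2). The argument works for every even order and every sufficiently large $A_0$, so it also covers the order $2$. ∎

### 6.3 Proof of Proposition 5.2

We work on the event where Proposition 5.1 holds for the orders $t$ and $2$, and where
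$$\mathbb E_n\langle x,v\rangle^2\le\|v\|_\Sigma^2+CR_{\rm lasso}\quad\text{for all }v\in V. \tag{6.4}$$
By (F2) and (F3), this event has probability at least $1-3\delta$. Note that setting the weights on $\mathcal O$ to zero maps $\mathcal W(u)$ into $\mathcal W(u+\alpha)$.

**Step 1: the matrices $S_k$ are never too small.** We claim that, for $0\le k<N$ and all $T\in\mathcal T_t$,
$$\bar\mu\langle T,S_k^{\otimes m}\rangle\ge\mathbb Ef_T+A_1\zeta_t\langle T,\Sigma^{\otimes m}\rangle-C\Phi_t(T), \tag{6.5}$$
where $C$ does not depend on $A_1$. For $t=2$ this follows from $\Sigma_0\succeq\Sigma$.

Let $t\ge4$. The polynomials $a=v^\top S_kv$ and $b=v^\top\Sigma v$ are sums of squares. Hence so is
$$a^m-b^m-mb^{m-1}(a-b)=(a-b)^2\sum_{j=0}^{m-2}(j+1)a^{m-2-j}b^j .$$
Define a matrix $M$ by $M_{jj'}=T[b^{m-1}v_jv_{j'}]$. Applying $T$ to the last display gives
$$\langle T,S_k^{\otimes m}\rangle\ge\langle T,\Sigma^{\otimes m}\rangle+m\langle M,S_k-\Sigma\rangle. \tag{6.6}$$

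The matrix $M$ is positive semidefinite, because $u^\top Mu=T[b^{m-1}\langle u,v\rangle^2]\ge0$. Moreover,
$$\langle M,\Sigma\rangle=\langle T,\Sigma^{\otimes m}\rangle,\qquad\|M\|_1\le\rho^{t-2}\|T\|_1 .$$
Since $\zeta_2\le\zeta_t$ and $r_{d,2}\le r_{d,t}$, it follows that $\Phi_2(M)\le\Phi_t(T)$.

For $k=0$ we have $S_0\succeq\Sigma$, so $\langle M,S_0-\Sigma\rangle\ge0$. For $k\ge1$, we drop the outliers and apply (5.2) with order $2$:
$$\langle M,S_k\rangle\ge\frac1n\sum_{i\in\mathcal I}w_i^{(k)}\langle M,x_ix_i^\top\rangle\ge\langle M,\Sigma\rangle-C\Phi_t(T).$$
Insert this in (6.6) and multiply by $\bar\mu=\mu+A_1\zeta_t\le\mu+1$. Assumption 3.1 gives $\mu\langle T,\Sigma^{\otimes m}\rangle\ge\mathbb Ef_T$, and (6.5) follows.

**Step 2: the value of (3.1).** Fix $T\in\mathcal T_t$. Take the minimizing weights in (5.1) and set them to zero on $\mathcal O$. The resulting weights lie in $\mathcal W(2\alpha)$. By $f_T\ge0$ and (6.5), their objective value in (3.1) is at most
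$$C\Phi_t(T)-A_1\zeta_t\langle T,\Sigma^{\otimes m}\rangle\le C\rho^tr_{d,t}\|T\|_1,$$
provided that $A_1\ge C$.

The objective is affine in each variable, and both feasible sets are compact and convex. By the minimax theorem, the value of (3.1) is at most $C\rho^tr_{d,t}$ in every round.

Fix a nonzero $v\in V$. Taking $T=v^{\otimes t}/\|v\|_1^t$ gives
$$\frac1n\sum_iw_i^{(k)}\langle X_i,v\rangle^t\le\bar\mu(v^\top S_{k-1}v)^m+Ca_t .$$
We have $\Phi_t(v^{\otimes t})\le\zeta_t+a_t$. By (5.2), the indices in $\mathcal I$ thus contribute at least $p(v)-\eta-C(\zeta_t+a_t)$ to the left side. Therefore
$$B_k:=\frac1n\sum_{i\in\mathcal O}w_i^{(k)}\langle X_i,v\rangle^t\le\bar\mu(v^\top S_{k-1}v)^m-p(v)+C\,\Xi. \tag{6.7}$$
For $t=2$, the right side equals $A_1\zeta_2\,p(v)+C\Xi$. Since $p(v)\le1+\eta$, this completes the proof in that case.

**Step 3: contraction for $t\ge4$.** By Hölder's inequality,
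$$\Delta_k:=\frac1n\sum_{i\in\mathcal O}w_i^{(k)}\langle X_i,v\rangle^2\le\epsilon^{1-1/m}B_k^{1/m}.$$
By (6.4), we have $v^\top S_kv\le\|v\|_\Sigma^2+CR_{\rm lasso}+\Delta_k$. Insert this in (6.7) and expand the $m$-th power. The leading term $\mu\|v\|_\Sigma^t$ cancels with $p(v)$, leaving
$$B_{k+1}\le C(\Xi+\Delta_k+\Delta_k^m).$$

Since $m\ge2$ and $\epsilon$ is small, $C\Delta_k^m\le C\epsilon B_k\le B_k/4$. By Young's inequality, $C\Delta_k\le B_k/4+C'\epsilon$. As $\epsilon\le\Xi$, we obtain
$$B_{k+1}\le B_k/2+C\,\Xi .$$
Finally, $v^\top S_0v\le d\bar s\le dn$, so (6.7) gives $B_1\le C(dn)^m+C\Xi$. By the choice of $N$,
$$B_N\le C(dn)^{-m}+C\Xi\le C\Xi . \qquad∎$$

### 6.4 Proof of Proposition 5.3

Let $Z_v=(\mathbb E_n-\mathbb E)\varphi(\xi,\langle x,v\rangle)$. We have
$$|\varphi(\xi,\langle x,v\rangle)-\varphi(\xi,\langle x,v'\rangle)|\le2|\langle x,v-v'\rangle| .$$
So $Z_v-Z_{v'}$ is an average of $n$ independent centered variables with $\psi_2$-norm at most $C\|v-v'\|_\Sigma$. Its own $\psi_2$-norm is therefore at most $C\|v-v'\|_\Sigma/\sqrt n$ [27, Proposition 2.6.1]. Now apply (F1) and (F3). ∎

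### 6.5 Proof of Proposition 5.4

Put $D=\ell\Lambda$ and $Y=(y_1,\dots,y_n)$. Expand $f=\sum_{|\kappa|\le D}c_\kappa(Y)H_\kappa$ in the orthonormal Hermite basis of the $nd$ covariate entries. Under $Q^{\otimes n}$, the variance of $f$ is at least $\sum_{\kappa\ne0}\mathbb Ec_\kappa^2$. The vector $Y$ has the same law under all hypotheses. So the Cauchy–Schwarz inequality gives
$$\mathrm{Adv}_D^2\le\sum_{1\le|\kappa|\le D}\mathbb E_Y\big(\mathbb E_v\mathbb E_{P_v^{\otimes n}}[H_\kappa\mid Y]\big)^2. \tag{6.8}$$

For a single observation $X=zv+(I-vv^\top)g$, we have
$$\mathbb E\big[e^{\langle u,X\rangle-\|u\|_2^2/2}\mid z,y\big]=e^{z\langle u,v\rangle-\langle u,v\rangle^2/2}.$$
Comparing coefficients shows that, for $\kappa\in\mathbb N^d$ with $|\kappa|=j$,
$$\mathbb E[H_\kappa(X)\mid z,y]=\sqrt{j!/\kappa!}\;v^\kappa h_j(z).$$
Also $\sum_{|\kappa|=j}(j!/\kappa!)\,v^\kappa v'^\kappa=\langle v,v'\rangle^j$.

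Expand the square in (6.8) using an independent copy $v'$ of $v$. By the independence of the observations, the right side of (6.8) equals $\mathbb EF_D(\langle v,v'\rangle)$. Here $F_D$ consists of the terms of degree between $1$ and $D$ in
$$F(u)=\Big(1+\sum_{j\ge t}b_ju^j\Big)^n .$$
The assumptions give $F(\ell/s)\le\exp(2nA(\Theta\ell/s)^t)\le e^{\Lambda/4}$.

If the supports of $v$ and $v'$ share exactly $k$ elements, then $\langle v,v'\rangle=k/s$. This event has probability at most $\binom sk(s/d)^k\le e^{-\Lambda k}$. The coefficients of $F$ are nonnegative and $\log u\le u/e$, so
$$F_D(k/s)\le F(\ell/s)\max\{1,k/\ell\}^D\le e^{\Lambda/4+\Lambda k/e}.$$
Since $F_D(0)=0$ and $\Lambda\ge1$,
$$\mathrm{Adv}_D^2\le e^{\Lambda/4}\sum_{k\ge1}e^{-(1-1/e)\Lambda k}\le3e^{-\Lambda/3}.\qquad∎$$

## Appendix A. Proof of Theorem 3.1

By rescaling the responses, we may take $\sigma=1$. Then $H$ is $2$-Lipschitz. Since $u\sqrt{\log(1/u)}\le\sqrt u$ for $0<u<1$,
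$$\alpha\sqrt{\log(1/\alpha)}\le r_o+\sqrt{A_0}\,r_\delta\le CR. \tag{A.1}$$

### A.1 The surviving outliers

By Hölder's inequality and Proposition 5.2, every $v\in V$ satisfies
$$\frac1n\sum_{i\in\mathcal O}\hat w_i|\langle X_i,v\rangle|\le C\epsilon^{1-1/t}\,\Xi^{1/t}\le CR. \tag{A.2}$$
The last step uses $\epsilon\le\alpha$, (A.1), and $\epsilon^{1-1/t}R_{\rm lasso}^{1/t}\le\epsilon+R_{\rm lasso}$.

### A.2 The missing clean observations

Put $u_i=1-\hat w_i1\{i\in\mathcal I\}$. Then $0\le u_i\le1$ and $\sum_iu_i\le3\alpha n$.

Let $\theta=L\sqrt{2\log(1/\alpha)}$. For $v\in V$ we have $\mathbb P(|\langle x,v\rangle|>\theta)\le2\alpha^2$, and hence $\mathbb E(|\langle x,v\rangle|-\theta)_+\le\sqrt2\,\alpha$. By Proposition 5.3 and (A.1), with probability at least $1-\delta$, every $v\in V$ satisfies
$$\frac1n\sum_iu_i|\langle x_i,v\rangle|\le3\alpha\theta+\mathbb E_n(|\langle x,v\rangle|-\theta)_+\le CR. \tag{A.3}$$

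### A.3 Curvature

Let $\varphi(\xi,a)=H(\xi-a)-H(\xi)$. The quantity $\varphi(\xi,a)+aH'(\xi)$ is nonnegative by convexity. It equals $a^2/2$ when $|\xi|\le1$ and $|a|\le1$.

For $a=\langle x,v\rangle$, independence and $\mathbb Ex=0$ give $\mathbb E[aH'(\xi)]=0$. Therefore
$$\mathbb E\varphi(\xi,a)\ge\tfrac14\mathbb E\big[a^21\{|a|\le1\}\big]\ge\tfrac14(\mathbb Ea^2-\mathbb Ea^4)\ge\tfrac18\|v\|_\Sigma^2 \tag{A.4}$$
whenever $\|v\|_\Sigma\le c_0$, where $c_0>0$ depends only on $L$.

### A.4 Conclusion

Let $G(v)$ be the objective of (3.2) at $\beta^*+v$, and let $J$ be the support of $\beta^*$. Since $H$ is $2$-Lipschitz,
$$G(v)-G(0)\ge\mathbb E_n\varphi(\xi,\langle x,v\rangle)-\frac2n\sum_iu_i|\langle x_i,v\rangle|-\frac2n\sum_{i\in\mathcal O}\hat w_i|\langle X_i,v\rangle|+\lambda\big(\|v_{J^c}\|_1-\|v_J\|_1\big).$$
Fix $0<r\le c_0$. We combine (A.2)–(A.4) with one more application of Proposition 5.3. With total probability at least $1-5\delta$, every $v\in rV$ satisfies
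$$G(v)-G(0)\ge\tfrac18\|v\|_\Sigma^2-C_1Rr+\lambda\big(\|v_{J^c}\|_1-\|v_J\|_1\big), \tag{A.5}$$
where $C_1$ does not depend on $r$ or $A_2$.

Choose
$$A_2=2C_1\frac{c_{\rm RE}+1}{c_{\rm RE}-1},\qquad r=9(C_1+A_2)R .$$
Then $r\le c_0$ when $R$ is small. Let $v$ lie on the boundary of $rV$. There are two cases.

*Case 1: $\|v\|_\Sigma=r$.* Since $\lambda\|v\|_1\le A_2Rr$, the right side of (A.5) is at least $r^2/8-(C_1+A_2)Rr>0$.

*Case 2: $\|v\|_\Sigma<r$ and $\rho\|v\|_1=r\sqrt{\bar s}$.* If $\|v_{J^c}\|_1\le c_{\rm RE}\|v_J\|_1$ held, the restricted eigenvalue condition would give
$$\|v\|_1\le(1+c_{\rm RE})\sqrt s\,\|v\|_\Sigma/\mathfrak r<r\sqrt{\bar s}/\rho,$$
a contradiction. So $\|v_{J^c}\|_1>c_{\rm RE}\|v_J\|_1$, and
$$\lambda\big(\|v_{J^c}\|_1-\|v_J\|_1\big)\ge\lambda\,\frac{c_{\rm RE}-1}{c_{\rm RE}+1}\,\|v\|_1=2C_1Rr .$$
The right side of (A.5) is again positive.

Thus $G>G(0)$ on the boundary of $rV$, which is a compact convex neighborhood of $0$. Since $G$ is convex, all its minimizers lie in $rV$. This gives both error bounds.

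### A.5 The case $t=2$ and $d\le n$

Add $\sqrt{d/n}$ to $\zeta_2$ and replace $r_{d,2}$ by $0$, so that $\Phi_2(T)=\zeta_2\langle T,\Sigma\rangle$. In the proof of Proposition 5.1, only (6.2) needs a new justification.

Let $\tilde x_i$ be the covariates whitened on the range of $\Sigma$. The left side of (6.2) is at most
$$\zeta_2^{-1}\,\mathbb E\Big\|\frac1n\sum_ie_i\tilde x_i\tilde x_i^\top\Big\|_{\rm op}\le\zeta_2^{-1}\Big(2\,\mathbb E\|\mathbb E_n\tilde x\tilde x^\top-I\|_{\rm op}+n^{-1/2}\Big)\le C.$$
Here we used $\mathbb E\|\mathbb E_n\tilde x\tilde x^\top-I\|_{\rm op}\le C\sqrt{d/n}$ [27, Theorem 4.7.1].

For $t=2$, the proof of Proposition 5.2 needs only that $\zeta_2$ is bounded. The rest of the argument is unchanged, with $\sqrt{d/n}$ in the role of $a_2$. ∎

## Appendix B. Proof of Theorem 4.1

In this appendix, constants depend only on $K$, and $\gamma=\epsilon/20$. We construct pairs $(z,y)$ and define $P_v$ and $Q$ as in Section 5.2. Each construction has an even $t\le K$ and a scale $M$ such that
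$$b_j=0\quad(1\le j<t),\qquad b_j\le C_1\gamma^2(2M)^{2j}\quad(j\ge t). \tag{B.1}$$
The constant $C_1$ does not depend on the small constants $c_1,\dots,c_4$ chosen below.

For sufficiently small $c_1$, (B.1) and the condition
$$\gamma M^t\le c_1a_t^* \tag{B.2}$$
imply (4.1). To see this, apply Proposition 5.4 with $A=C_1\gamma^2$ and $\Theta=4M^2$. By (B.2),
$$nA(\Theta\ell/s)^t\le C_14^tc_1^2\Lambda\le\Lambda/8 .$$
Also $a_t^*\le20\gamma(s/\ell)^{t/2}$, so (B.2) gives $\Theta\ell/s\le4(20c_1)^{2/t}\le1/2$.

### B.1 Matching one moment

Let $0<\theta<1$ and $y\sim N(0,1)$. Given $y$, let $z$ have the law
$$(1-\gamma)\,N(\theta y,\,1-\theta^2)+\gamma\,N\big(-(1-\gamma)\theta y/\gamma,\ 1\big).$$
The first component corresponds to model (1.1) with $x\sim N(0,I)$, $\beta^*=\theta v$ and noise variance $1-\theta^2$. So this is a testing problem with separation $\theta$, for every class. We have
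$$\mathbb E[h_j(z)\mid y]=(1-\gamma)\theta^jh_j(y)+\frac{\gamma}{\sqrt{j!}}\Big(-\frac{(1-\gamma)\theta y}\gamma\Big)^j .$$
Hence $b_1=0$. Since $\mathbb Ey^{2j}\le2^jj!$, we also have $b_j\le2\theta^{2j}+2^{j+1}\gamma^2(\theta/\gamma)^{2j}$. So (B.1) holds with $t=2$ and any $M\ge\theta/\gamma$.

For $M=1/\gamma$, condition (B.2) reads $n\le c_1^2\gamma^2(s/\ell)^2\Lambda$. This proves part (b).

### B.2 Preparation for the other constructions

Let $\phi$ be the standard normal density, and write $m_j(f)=\int z^jf(z)\,dz$. Put $M_0=\sqrt{\log(1/\gamma)}\ge1$.

*Moment corrections.* For $0\le j<t$, let $p_j$ be the polynomial of degree less than $t$ with $\int_{-1}^1z^kp_j(z)\,dz=1\{j=k\}$ for $0\le k<t$. For $M\ge1$, put
$$\nu_{j,M}(z)=M^{-j-1}p_j(z/M)\,1\{|z|\le M\}.$$
Then
$$m_k(\nu_{j,M})=1\{j=k\}\quad(0\le k<t),\qquad|\nu_{j,M}|\le CM^{-j-1}. \tag{B.3}$$
The recurrence $\sqrt{j+1}\,h_{j+1}=zh_j-\sqrt j\,h_{j-1}$ gives $|h_j(z)|\le(1+|z|)^j$. In particular,
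$$|h_j|\le(2M)^j\quad\text{on }[-M,M]. \tag{B.4}$$

*The clean model.* Let $q\le2\phi$ be a density with mean zero and variance in $[1-\eta,1]$. Take independent $z_0\sim q$ and $\xi\sim N(0,1)$. For $0<\tau\le1$, put
$$x=z_0v+(I-vv^\top)g,\qquad y=\tau z_0+\xi,\qquad\bar y=1+|y|.$$
This is model (1.1) with $\beta^*=\tau v$. The law of $x$ lies in $\mathcal S_\eta$, and it lies in $\mathcal G_\eta$ if $q$ is Gaussian. The density of $y$ is at most twice that of $N(0,1+\tau^2)$, and $\mathbb Ey^2\le2$. Hence
$$\mathbb P(\bar y>3M_0)\le4\gamma,\qquad\mathbb E\bar y^2\le6,\qquad\mathbb E\bar y^4\le C. \tag{B.5}$$

The conditional density of $z_0$ given $y$ is
$$q_y=\frac{q\,k_y}{\int q\,k_y},\qquad k_y(z)=e^{\tau yz-\tau^2z^2/2}.$$
Suppose that $\tau\bar y\le1$. Then $|k_y(z)-1|\le\tau\bar y(|z|+z^2)e^{|z|}$, and $\int qk_y\ge1/2$ by Jensen's inequality. By the Cauchy–Schwarz inequality and $q\le2\phi$, every $f\in L_2(\phi)$ satisfies
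$$\Big|\int f\,(q_y-q)\Big|\le C\tau\bar y\,\|f\|_{L_2(\phi)}. \tag{B.6}$$

*The contamination.* We keep the law of $y$ and give $z$ a conditional density $\pi_y$. The distance between $P_v$ and the clean model is then at most $\mathbb E\,\mathrm{TV}(\pi_y,q_y)$. We need this to be at most $10\gamma=\epsilon/2$.

For $\bar y>3M_0$ we take $\pi_y=\phi$. This costs at most $4\gamma$ and contributes nothing to $b_j$ for $j\ge1$. In Sections B.3 and B.4 we therefore define $\pi_y$ only for $\bar y\le3M_0$.

### B.3 Separation of order $\gamma M_0$

Take $q=\phi$, $t=K$ and $\tau=c_3\gamma M_0$. Since $\gamma$ is small, $\tau\bar yM_0\le1$. Put
$$\chi_y=\sum_{j=1}^{t-1}m_j(q_y-\phi)\,\nu_{j,M_0},\qquad\pi_y=q_y-\chi_y .$$
By (B.3) and (B.6), for small $c_3$,
$$|\chi_y|\le\frac{C\tau\bar y}{M_0^2}\le\frac{\gamma\bar y}{3M_0}\le\gamma,\qquad\int|\chi_y|\le\gamma\bar y .$$
On $[-M_0,M_0]$ we have $k_y\ge e^{-3/2}$. Also $\int\phi k_y\le e^{1/2}$. So on this interval
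$$q_y\ge e^{-2}\phi\ge e^{-2}\sqrt{\gamma/(2\pi)}\ge\gamma .$$
Thus $\pi_y$ is a density, and its first $t-1$ moments are those of $\phi$.

The total variation cost is at most $4\gamma+\gamma\mathbb E\bar y\le10\gamma$. Under $Q$, the response is Gaussian with variance at most $2$, so $Q$ is itself a clean model with $\beta^*=0$.

By (B.4) and (B.6), for $j\ge1$,
$$\Big|\int h_j\pi_y\Big|\le C\tau\bar y+\gamma\bar y(2M_0)^j .$$
This gives (B.1) with $M=M_0$. Since $n\le(s/\ell)^K$, we have $a_K^*\ge1$. So (B.2) holds when $\gamma$ is small.

### B.4 Absorbing the low moments into the covariate law

Let $4\le t\le K$ be even. For a small constant $c_2$, suppose that
$$M\ge3M_0,\qquad\gamma M^2\le2c_2^2\eta,\qquad\gamma M^{t-2}\le2c_2^2. \tag{B.7}$$
We construct a testing problem for $\mathcal S_\eta$ that satisfies (B.1) and has separation of order $\gamma M$. When $t=4$, it is also a testing problem for $\mathcal G_\eta$.

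*The covariate law.* Let $u_M$ be the uniform density on $[-M,M]$. We choose $q$ so that $(1-\gamma)q+\gamma u_M$ has the same first $t-1$ moments as $\phi$. This forces $q$ to have mean zero and variance
$$\varsigma^2=\frac{1-\gamma M^2/3}{1-\gamma}\in[1-\eta,1].$$
If $t=4$, let $q$ be the density of $N(0,\varsigma^2)$. If $t\ge6$, let
$$q=\phi+\frac\gamma{1-\gamma}\sum_{j=1}^{t-1}m_j(\phi-u_M)\,\nu_{j,1}.$$
Only even $j$ contribute to this sum, so $|q-\phi|\le C\gamma M^{t-2}1_{[-1,1]}$.

In both cases $0\le q\le2\phi$ when $c_2$ is small, and for $j\ge1$,
$$\Big|\int h_jq\Big|\le\|q/\phi-1\|_{L_2(\phi)}\le C\gamma M^{t-2}. \tag{B.8}$$
For $t=4$, this follows from $\|q/\phi-1\|_{L_2(\phi)}^2=(1-(1-\varsigma^2)^2)^{-1/2}-1\le(1-\varsigma^2)^2$.

*The conditional mean.* Put
$$\tau=c_4^2\gamma M,\qquad\gamma_y=c_4\gamma\bar y^2 .$$
Since $\bar y\le3M_0\le M$, we have $\tau\bar y\le1$ and $\gamma_y\le1/2$. Let $U_y$ be the uniform density on the interval of length one centered at $-(1-\gamma_y)m_1(q_y)/\gamma_y$.

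By (B.6), this center has absolute value at most $Cc_4M/\bar y$. For small $c_4$, the support of $U_y$ therefore lies in $[-M/\bar y,M/\bar y]$. The density
$$\tilde\pi_y=(1-\gamma_y)q_y+\gamma_yU_y$$
has mean zero. For $2\le j<t$, it satisfies
$$|m_j(\tilde\pi_y-q)|\le C\tau\bar y+C\gamma_y+\gamma_y(M/\bar y)^j\le Cc_4\gamma M^j. \tag{B.9}$$

*The other conditional moments.* Define
$$\pi_y=(1-\gamma)\tilde\pi_y+\Big\{\gamma u_M-(1-\gamma)\sum_{j=2}^{t-1}m_j(\tilde\pi_y-q)\,\nu_{j,M}\Big\}.$$
By (B.3) and (B.9), the sum is at most $Cc_4\gamma/M\le\gamma/(2M)$ in absolute value. So the expression in braces is nonnegative, is supported on $[-M,M]$, and has integral $\gamma$.

Thus $\pi_y$ is a density. Its first $t-1$ moments are those of $(1-\gamma)q+\gamma u_M$, and hence those of $\phi$.

*Verification.* The density $\pi_y$ is the sum of $(1-\gamma)(1-\gamma_y)q_y$ and a nonnegative function on $[-M,M]$ with integral at most $\gamma+\gamma_y$. By (B.5), the total variation cost is at most $5\gamma+6c_4\gamma\le10\gamma$. By (B.4), (B.6) and (B.8), for $j\ge t$,
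$$\Big|\int h_j\pi_y\Big|\le C\gamma M^{t-2}+C\tau\bar y+(\gamma+\gamma_y)(2M)^j\le C\gamma\bar y^2(2M)^j .$$
Since $\mathbb E\bar y^4\le C$, this proves (B.1).

It remains to check $Q$. Since $\mathbb Ez_0=0$, Taylor's formula gives
$$\big\|\mathbb E\phi(\cdot-\tau z_0)-\phi\big\|_{L_1}\le\tfrac12\tau^2\|\phi''\|_{L_1}\le\tau^2\le\gamma .$$
So $Q$ is within distance $\gamma$ of the model with $\beta^*=0$ and standard Gaussian covariates and noise.

### B.5 Proof of part (a)

Put
$$M=c_2\min_{j\in\{2,4,\dots,K\}}\Big(\frac{\eta_j+a_j^*}\gamma\Big)^{1/j},$$
where $c_2$ is small enough for Section B.4 and $2c_2^2\le c_1$. It suffices to reach a separation of order $\min\{1,\gamma\max(M_0,M)\}$. If $M\le3M_0$, Section B.3 does this.

Suppose that $M>3M_0$. Let $t$ be the least positive even integer with $a_t^*\ge\eta_t$. We have $t\le K$, because $a_K^*\ge1$. For the class $\mathcal G_\eta$ we have $t\le4$.

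For every even $j$ with $2\le j\le K$, the definition of $M$ gives $\gamma M^j\le c_2^2(\eta_j+a_j^*)$. Taking $j=t$ gives (B.2). For even $j<t$, we get $\gamma M^j\le2c_2^2\eta_j$.

If $t=2$, use Section B.1 with $\theta=\min\{\gamma M,1/2\}$. If $t\ge4$, the bounds for $j=2$ and $j=t-2$ give (B.7), and we use Section B.4. In both cases (B.1) and (B.2) hold, and the separation is at least a constant multiple of $\min\{1,\gamma M\}$. ∎
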